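# Gauge groups of open F-branes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hatsuda and Siegel obtain Type I and heterotic strings as sections of one parity-projected F-brane, but leave its Yang-Mills sector undetermined, as does the corresponding quotient of exceptional field theory. We determine that sector for every D ≥ 1. We require only that the heterotic section be a modular invariant string whose massless spectrum is constant over the bosonic coset. A solution exists exactly for D ≤ 5, and is unique up to reversing the chirality of SO(D,D) spinors. It is duality covariant, and gives E₈×E₈ on all sections of one chirality and Spin(32)/Z₂ on all sections of the other.

Having gauge fields on both walls of the M-theory section fixes the remaining choice. Then IIA sections carry E₈×E₈, IIB sections carry Spin(32)/Z₂, and an E₈×E₈ Type I string is excluded. The same chiral algebra gives the gauge algebras on the fixed planes of the orientifold sections.

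**Contents:** 1 Type I F-theory. 2 Internal symmetry. 3 One circle. 4 General D. 5 M-theory and Type I. 6 Conclusions. A Deep holes.

# 1 Type I F-theory

## 1.1 Gauge groups

An F-brane makes the U-duality group G = E$_{D+1}$ manifest, and reduces to a string when a section is chosen. In [1] a worldvolume parity reduces the Type II brane to a Type I brane with both heterotic and open-string sections. The gravity multiplet is worked out there for D = 3. The gauge group is put in through a choice of boundary background. Its derivation, and the absence of an E₈×E₈ Type I string, are posed as open problems.

Blair, Malek, and Thompson [2] had studied the same Z₂ in exceptional field theory, including its Hořava-Witten section [3] and localized vector multiplets. They also leave the number of multiplets and their group undetermined. They ask why E₈×E₈ should accompany the IIA section and SO(32) the IIB section.

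The backgrounds we will arrive at are individually known. For D = 1 this is Ginsparg's SO(16)×SO(16) circle [4], which has no enhanced symmetry at any radius [5]. Kiritsis, Obers, and Pioline [6] used the analogous Wilson lines for D ≤ 4, chosen to match orientifold and orbifold duals. The D = 5 chiral algebra was studied by Shimakura [7, 8]. What we add is the following:

1. We assume no Wilson lines, free fermions, or tadpole condition, and show that no other solution exists.
2. We find the gauge group on every section, and show that it is decided by the section's chirality.
3. We show that the range D ≤ 5 is sharp.
4. We find that the gauge currents must be attached to fixed planes of spacetime. Attaching them to separate boundaries of the worldvolume interchanges the two groups.

Throughout, the D directions are spacelike and periodic, and the other 10−D are spectators.

## 1.2 Parity

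The Type II current algebra is (see [9])

$$[\triangleright_M(\sigma),\triangleright_N(\sigma')]=2i\,\eta_{MNr}\,\partial^r\delta(\sigma-\sigma') \tag{1.1}$$

Choosing the heterotic direction $e=\partial/\partial\sigma_2$ grades all representations of G. Let $V$ be the vector of Spin(D,D), and $S_A,S_B$ its two Weyl spinors. In order of grade 0, 1, 2, the standard branchings are:

| D | G | currents | worldvolume derivatives |
|---|---|---|---|
| 1 | GL(2) | 3 = 2 + 1$_A$ | 2 = 1 + 1$_B$ |
| 2 | SL(3)×SL(2) | 6 = 4 + 2$_A$ | 3 = 1 + 2$_B$ |
| 3 | SL(5) | 10 = 6 + 4$_A$ | 5 = 1 + 4$_B$ |
| 4 | Spin(5,5) | 16 = 8 + 8$_A$ | 10 = 1 + 8$_B$ + 1 |
| 5 | E₆ | 27 = 10 + 16$_A$ + 1 | 27′ = 1 + 16$_B$ + 10 |

The Lie algebra has so(D,D)⊕gl(1) at grade 0, $S_B$ at grade 1, and its dual at grade −1. A generator $\lambda\in S_B$ acts as

$$e\mapsto\lambda,\qquad v\mapsto v\lambda\in S_A\quad(v\in V) \tag{1.2}$$

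where $v\lambda$ is Clifford multiplication.

Parity is $\mathcal P=(-1)^{\rm grade}$, the element −1 of Spin(D,D). For D = 3 it is the parity of [1]. For D = 4, 5 it also preserves the worldvolume directions of grade 2. In all these cases the invariant coset is GL(1)×SO(D,D)/SO(D)².

## 1.3 Sectioning

For a momentum $v+s\in V\oplus S_A$, the Virasoro ($\mathcal S$) section condition reads

$$v^2=0,\qquad vs=0,\qquad s\ \text{pure or zero} \tag{1.3}$$

(For D = 5 we consider only sections without the singlet momentum.) Every maximal null subspace of $V$ is the annihilator $N_\psi$ of a pure spinor $\psi$. We call it an A or B section according to the chirality of $\psi$. There are three kinds of section to compare.

**Heterotic.** If only the derivative $e$ survives, the Gauss ($\mathcal U$) condition leaves the momenta $V$. Spacetime is then any A or B section.

**M′.** By (1.3), an A section $N_s$ can be enlarged by the single odd momentum $s$. The conjugate coordinate is the Hořava-Witten interval. A B section annihilates no element of $S_A$, so it has no such enlargement.

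**Type I.** Here the surviving derivative is an odd one, $\lambda\in S_B$. It must lie in the G orbit of $e$, which means that $\lambda$ is pure. (This is automatic for D ≤ 3. For D = 4, 5 it is the quadratic constraint on worldvolume derivatives.)

A pure $\lambda$ is a root vector, and its SL(2) has $(e,\lambda)$ as a doublet. By (1.2), $V$ consists of the singlets $N_\lambda$ and the lower members of D doublets. The S-duality element of this SL(2) therefore maps

$$e\to\lambda,\qquad V\to N_\lambda\oplus V\lambda \tag{1.4}$$

The first summand is even and gives the momenta of the Type I string. The second is odd and gives its windings.

Thus M′-theory always lies over an A section, and the Type I string always lies on a B section. As in [1], it shares its massless fields with the heterotic section of the same brane on the same spacetime. So it is enough to find the heterotic gauge groups.

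# 2 Internal symmetry

## 2.1 Charges

The even charges of the Type II brane form the lattice

$$\Gamma=\{p=(m,w)\in\mathbb Z^D\oplus\mathbb Z^D\},\qquad p^2=2\,m\cdot w \tag{2.1}$$

On the heterotic section of the Type I brane, let the vertex operators made of $X$ alone have charges $\sqrt\ell\,\Gamma$. We call the positive integer $\ell$ the *level*. Locality with these operators puts every charge in $\Gamma/\sqrt\ell$.

The remaining degrees of freedom are left-moving, with the critical central charge 16. We take the standard modular invariant form of such a theory as our definition:

$$\mathcal H=\bigoplus_{p\in\Gamma}{\rm Fock}\big(p/\sqrt\ell\,\big)\otimes W_{p\bmod\ell} \tag{2.2}$$

An *internal sector* is a strongly rational vertex operator algebra $W=W_0$ with $c=16$, whose irreducible modules $W_a$ are labeled by $A=\Gamma/\ell\Gamma$, such that:

- Fusion is addition in $A$.
- The weights in $W_p$ are $-p^2/2\ell$ modulo 1.
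- The weights in $W_a$ are positive for $a\ne0$.

(Strongly rational means simple, rational, C₂-cofinite, self-contragredient, and of CFT type.) The gauge algebra $\mathfrak g$ is the Lie algebra of weight-1 fields of $W$.

The sector is *covariant* if every element of Spin(D,D;Z) acts on the labels as some automorphism of $W$ does. Its *mirror* is obtained by relabeling with an element of O(D,D;Z) of determinant −1.

A state with $p\ne0$ gives a massless multiplet when its right-moving momentum vanishes and its left-moving weight is 1. Any $p$ with $p^2>0$ is purely left-moving somewhere on the coset. The massless spectrum is therefore constant over the coset, as it is for Type II, exactly when

$$W_p\ \text{has no state of weight}\ 1-\frac{p^2}{2\ell}\quad\text{for any } p \text{ with } p^2>0 \tag{2.3}$$

We call such a sector *regular*.

The open brane suggests a value for $\ell$. With $k$ reflected coordinates $\xi$, its spatial worldvolume is $S^1\times T^k/\mathbb Z_2$, and $k=1$ is the cylinder of [1]. For the currents in $V$, the method of images replaces $\delta(\xi-\xi')$ in (1.1) by $\delta(\xi-\xi')+\delta(\xi+\xi')$. Averaging over $\xi$ then gives twice the Type II Schwinger term, with the same periods for $X$. This classical argument gives $\ell=2$. We will derive that value independently from (2.3).

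## 2.2 Extensions

A section keeps only the charges in a primitive null sublattice $N\subset\Gamma$. By (2.2), its internal states are

$$W(I)=\bigoplus_{a\in I}W_a,\qquad I=N/\ell N \tag{2.4}$$

We write $\mathfrak g(I)$ for the corresponding gauge algebra, and use the following known results.

**(a)** For any subgroup $I$ with integer weights, $W(I)$ is a strongly rational algebra. Its irreducible modules are the sums over the cosets in $I^\perp/I$, with fusion given by addition. The sum over a general coset $f+I$ is an irreducible module twisted by the automorphism $\exp(2\pi i\,a\cdot f/\ell)$ [10, 11]. Automorphisms of $W$ that preserve $I$ lift to $W(I)$ [7, Thm. 3.3].

**(b)** If $L=L^\perp$ is such a subgroup (a *Lagrangian*), then $W(L)$ is the lattice algebra of $E_8\oplus E_8$ or $D_{16}^+$ [12]. Both have 496 currents. The compact forms of their automorphism groups are (E₈×E₈)⋊Z₂ and Spin(32)/Z₂ [13].

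**(c)** The characters of the $W_a$ transform in a unitary representation of SL(2,Z), which depends only on $A$, $c$, and the weights modulo 1 [10].

**(d)** For $\ell=2$, $A$ is a vector space over $\mathbb F_2$ with quadratic form $q=m\cdot w$, and has the following geometry [14]:

- Its Lagrangians are the annihilators of pure spinors, and form an A and a B family. Reducing a section modulo 2 preserves its family.
- A null subspace of dimension D−1 lies in exactly two Lagrangians, one from each family. We call these *neighbors*. Any two Lagrangians are joined by a chain of neighbors.
- Spin(D,D;Z) acts as the index-2 subgroup $\Omega(A)\subset O(A)$ that preserves the families. This group is transitive on each family, and on the vectors with $q=1$.
- If $s,s',s+s'$ are distinct pure spinors, their Lagrangians contain a common subspace of dimension D−2.

So for $\ell=2$, $W(I)$ is again an internal sector, with D replaced by $D-\dim I$.

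For $\ell=2$, regularity just means that no $W_a$ has a state of weight ½. Indeed, only $p^2=2,4$ can violate (2.3). The value 4 needs weight 0, hence $p\in2\Gamma$, which would make $p^2$ a multiple of 8. The value 2 needs weight ½, and every class with $q=1$ has a representative with $p^2=2$: take entries 0 and ±1 with suitable signs. In particular, $W(I)$ is regular whenever $W$ is.

## 2.3 Results

For D ≥ 1 we will prove:

**(I)** *A regular internal sector exists if and only if D ≤ 5. It has level 2, and is unique up to its mirror. Its gauge algebra is*

$$\mathfrak g=\mathfrak{so}(2^{5-D})^{\oplus 2^D} \tag{2.5}$$

*Automorphisms of $W$ realize exactly the elements of O(D,D;Z) with determinant +1, so the sector is covariant. One solution, $W^A$, gives E₈×E₈ on every A section and Spin(32)/Z₂ on every B section. Its mirror $W^B$ does the reverse.*

**(II)** *Conversely, a covariant level-2 sector whose sections include both gauge groups is regular. For D ≥ 6, no level-2 sector is covariant.*

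**(III)** *Of the two regular sectors, only $W^A$ allows gauge fields on both walls of M′-theory. For $W^A$, every Type I section has gauge algebra so(32). On any parity-invariant section (1.3) with $k$ odd coordinates, the gauge algebra splits into $2^k$ isomorphic ideals, one for each fixed plane.*

Statements (I) and (II) use only Section 2, so they apply for all D. By (II), at the level suggested by the open brane, regularity can be replaced by the aim of [1]: one covariant brane that yields both heterotic strings.

# 3 One circle

## 3.1 Level

Let $W$ be regular. Take $N=\{(m,0)\}$ and $L=N/\ell N$, and choose $u\in N$ and a null $f\in\Gamma$ with $u\cdot f=1$. The automorphism $g=\exp(2\pi i\,a\cdot f/\ell)$ of $W(L)$ has order exactly $\ell$. By (a), its twisted module is the sum of the $W_{f+v}$ over $v\in L$.

Suppose this module has a state of weight $h<1$, in $W_{f+v}$. The vectors $p=f+v+t\ell u$ with $t\in\mathbb Z$ all have the same label, and

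$$\frac{p^2}{2\ell}=\frac{f\cdot v}{\ell}+t \tag{3.1}$$

Since $h=-f\cdot v/\ell$ modulo 1, some $t$ makes (3.1) equal to $1-h$. This violates (2.3). So the twisted ground state has weight at least 1.

By (b) there are two cases.

1. Suppose $g$ exchanges the two E₈'s. Its twisted module is a twisted module of a single E₈ on the doubled circle, with ground-state weight $\frac12+\frac12\rho$, where $\rho$ is that of the E₈ module [15]. The E₈ lattice has covering radius 1, so $\rho\le\frac12$. The weight is at most ¾, and this case is excluded.

2. Otherwise $g$ is conjugate to $\exp(2\pi i\,x\cdot H)$ in the Cartan torus. The ground-state weight is half the squared distance from $x$ to the lattice $\Lambda$. By Appendix A, a squared distance of at least 2 forces $2x\in\Lambda$ and $x\notin\Lambda$.

Hence $g$ has order 2, and $\ell=2$. We work at this level from now on.

## 3.2 D = 1

Consider any level-2 sector with D = 1. Let $n$ be its number of weight-½ states. It has two Lagrangians, and we claim

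$$\dim\mathfrak g=240+8n \tag{3.2}$$

$$n=0\iff\text{the two Lagrangians give different groups} \tag{3.3}$$

These facts can also be extracted from the classification of chiral fermionic theories with $c=16$ [16]. Here is a direct proof.

**Two examples.** The $D_{16}$ lattice algebra is a sector with $n=32$ and $\dim\mathfrak g=496$.

For the second example, label the classes of $D_8$ by $0,\mathsf v,\mathsf s,\mathsf c$, with minimal norms 0, 1, 2, 2. Let $K$ be the lattice $(0,0)\cup(\mathsf s,\mathsf s)$. Its other cosets in the dual lattice are

$$(\mathsf s,0)\cup(0,\mathsf s),\qquad(\mathsf v,\mathsf v)\cup(\mathsf c,\mathsf c),\qquad(\mathsf v,\mathsf c)\cup(\mathsf c,\mathsf v) \tag{3.4}$$

The first extends $K$ to $E_8\oplus E_8$, with one so(16) in each $\mathfrak e_8$. The second extends it to $D_{16}^+$. The third has minimal norm 3. So this sector has $n=0$ and $\dim\mathfrak g=240$.

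**Proof of (3.2).** Since $c/24=2/3$, only states of weight 0 and ½ give terms in the characters that do not vanish as $\tau\to i\infty$. Therefore

$$\delta_a=\chi_a-\Big(1-\frac n{32}\Big)\chi_a^K-\frac n{32}\,\chi_a^{D_{16}} \tag{3.5}$$

vanishes there. By (c), $\sum_a|\delta_a|^2$ is modular invariant, so it attains a maximum. It is subharmonic, hence constant, hence zero. The weight-1 term of $\delta_0=0$ is (3.2).

**Proof of (3.3).** In either extension, $W$ is the fixed algebra of an involution. So $\mathfrak g$ is the fixed algebra of an automorphism of order at most 2 of the 496 currents. The possibilities are:

- In so(32): so($j$)⊕so(32−$j$), of dimension $240+(j-16)^2$, or u(16).
- In $\mathfrak e_8\oplus\mathfrak e_8$: the diagonal $\mathfrak e_8$, or a sum of two algebras chosen from $\mathfrak e_8$, $\mathfrak e_7\oplus$su(2), and so(16).

The algebra so(16)² is the only entry common to both lists. It is also the only entry of dimension 240. So either side of (3.3) implies $\mathfrak g$ = so(16)².

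In that case the involution fixes a Cartan subalgebra pointwise, and so acts by a character of the lattice. Then $W$ is the algebra of an index-2 sublattice, with determinant 4 and root system $D_8^2$. This lattice is $D_8^2$ together with one even glue class containing no roots. Up to diagram symmetries the only such class is $(\mathsf s,\mathsf s)$. Thus the lattice is $K$, for which both sides of (3.3) hold.

# 4 General D

## 4.1 Chirality

Let $W$ be regular, and let $L,L'$ be neighbors. Then $W(L\cap L')$ is a regular sector with D = 1, whose two extensions are $W(L)$ and $W(L')$. By (3.3) they give different groups.

Along a chain of neighbors, the family and the gauge group both alternate. Since every two Lagrangians are joined by such a chain, one whole family gives E₈×E₈ and the other gives Spin(32)/Z₂.

## 4.2 Counting

For a Lagrangian $L$, the group $E={\rm Hom}(L,\pm1)\cong\mathbb Z_2^D$ acts faithfully on $W(L)$, with fixed algebra $W$. Each $g\ne1$ has fixed algebra $W(\ker g)$, a regular sector with D = 1. By (3.2), its trace on the currents is

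$${\rm tr}_{496}\,g=240-256=-16 \tag{4.1}$$

Averaging over $E$ gives

$$\dim\mathfrak g=\frac{496-16(2^D-1)}{2^D}=2^{9-D}-16 \tag{4.2}$$

This is 240, 112, 48, 16, 0 for D = 1,…,5, and is negative for D ≥ 6. Hence D ≤ 5.

## 4.3 Uniqueness

Choose $L$ in the Spin(32)/Z₂ family. We show that (4.1) determines $E\subset$ Spin(32)/Z₂ up to conjugacy.

By (4.1), $E$ does not contain the central element, so it embeds in SO(32)/±1. Let $\gamma\in$ SO(32) represent some $g\neq1$. Then $\gamma^2=\pm1$, and

$$\tfrac12\big[({\rm tr}\,\gamma)^2-{\rm tr}\,\gamma^2\big]=-16\quad\Rightarrow\quad\gamma^2=1,\quad{\rm tr}\,\gamma=0 \tag{4.3}$$

The preimage of $E$ in SO(32) thus has exponent 2. It is therefore abelian, and splits as $\{\pm1\}\times E$.

The vanishing traces make the **32** a multiple of the regular representation of $E$:

$$\mathbb R^{32}=\bigoplus_{x\in L}R_x,\qquad\dim R_x=2^{5-D},\qquad g|_{R_x}=g(x) \tag{4.4}$$

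This fixes the image of $E$ up to conjugacy in O(32). It also does so in SO(32), since the image commutes with a reflection. The invariant currents are $\bigoplus_x\mathfrak{so}(R_x)$, which proves (2.5).

Two lifts of this image to Spin(32)/Z₂ differ by a homomorphism from $E$ to the center. Any such homomorphism is $g\mapsto g(x)$ for some $x\in L$. Take unit vectors $u\in R_0$ and $u'\in R_x$. Their Clifford product $uu'\in$ Spin(32) satisfies

$$g\,(uu')\,g^{-1}=g(x)\,uu' \tag{4.5}$$

So conjugation by $uu'$ turns one lift into the other. Therefore $E$ is unique up to conjugacy, and its fixed algebra $W$ is unique up to isomorphism.

## 4.4 Existence

Let $U$ be the subalgebra of the rank-16 Barnes-Wall lattice algebra fixed by a lift of −1. Shimakura established the following [7, Thm. 4.8; 8, §1.5]:

- $U$ is strongly rational, with $c=16$.
- Its irreducible modules form, under fusion, the quadratic space $A$ for D = 5.
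- Their lowest weights are 0 for $a=0$, 1 for the other $a$ with $q=0$, and 3/2 for $q=1$.
- Its automorphisms act on $A$ as the full group $\Omega(A)$.

Thus $U$ is a regular covariant sector for D = 5.

For D < 5, split $A_5=A_D\oplus A_{5-D}$ and take a Lagrangian $I$ of the second summand. Then $U(I)$ is a regular sector for D. An element of $\Omega(A_D)$, extended by the identity, lies in $\Omega(A_5)$ and preserves $I$. By (a) it lifts to an automorphism of $U(I)$.

No automorphism can exchange the two families, since they give different gauge groups. The automorphisms therefore realize exactly $\Omega(A)$, whose preimage in O(D,D;Z) consists of the elements of determinant +1.

Finally, two labelings of the same algebra differ by an element of $O(A)$. So there are exactly $[O(A):\Omega(A)]=2$ inequivalent labelings, and they are mirrors of each other. This completes (I).

## 4.5 Converse

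Let a level-2 sector be covariant. By transitivity, the gauge group is constant on each family. If both groups occur, neighbors always give different groups.

Given $a$ with $q(a)=1$, pick any Lagrangian $L$ and set $I=L\cap a^\perp$. Then $W(I)$ is a sector with D = 1, and $W_a$ is part of its half-integer module. By (3.3), $W_a$ has no state of weight ½. So $W$ is regular.

Now suppose a level-2 sector with D ≥ 6 is covariant. By (I) it is not regular, so some $W_a$ has a state of weight ½. By transitivity, every $W_a$ with $q(a)=1$ has one.

For any hyperplane $I\subset L$, the half-integer module of $W(I)$ is a sum of $2^{D-1}$ such modules. Hence $n\ge32$, and (3.2) gives $\dim\mathfrak g(I)\ge496$. So all of $E\cong\mathbb Z_2^D$ acts trivially on the currents of $W(L)$. But by (b), at most two automorphisms do so. This contradiction completes (II).

# 5 M-theory and Type I

## 5.1 Walls

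Suppose each wall of M′-theory carries gauge fields, so that the gauge algebra is a sum of two nonzero ideals. Then it is not so(32), which is simple. Since M′-theory lies over an A section, (I) leaves only $W^A$. With Section 1.3 we obtain:

| section | chirality | gauge algebra |
|---|---|---|
| M′ | A | $\mathfrak e_8\oplus\mathfrak e_8$ |
| heterotic from IIA | A | $\mathfrak e_8\oplus\mathfrak e_8$ |
| heterotic from IIB | B | so(32) |
| Type I | B | so(32) |

This answers the questions of [1] and [2]. An E₈×E₈ Type I section would force the M′ section of the same brane to have a simple gauge algebra, which its two walls cannot share.

The same argument can be applied to the worldvolume. The cylinder with derivatives $e,\lambda$ has spacetime $N_\lambda$, a B section. If each of its two boundaries carried its own nonzero ideal, we would get $W^B$ instead, with E₈×E₈ for Type I and so(32) for M′-theory. So the gauge algebra cannot split both between the walls of spacetime and between the boundaries of the worldvolume. The boundary picture of [1] needs to be modified in this respect.

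## 5.2 Fixed planes

Consider $W^A$ on a parity-invariant section $N\oplus\Sigma$. Here $N\subset\Gamma$ is a primitive null lattice of rank $D-r$. By (1.3), $\Sigma\subset S_A$ is a primitive lattice of pure spinors annihilated by $N$. Let $k$ be its rank. The odd coordinates $y$ form $T^k/\mathbb Z_2$, and its $2^k$ fixed planes are distinguished by the signs $e^{is\cdot y}$ for $s\in\Sigma/2\Sigma$.

Put $I=N/2N$. Each nonzero $s\in\Sigma/2\Sigma$ gives an A Lagrangian $L_s\supset I$, and so an embedding

$$\mathfrak g(I)\subset\mathfrak g(L_s)=\mathfrak e_8\oplus\mathfrak e_8 \tag{5.1}$$

Let $Z_s$ be +1 on one $\mathfrak e_8$ and −1 on the other. It records on which wall of the interval $s\cdot y$ a current lies. We must show that these assignments are compatible for different $s$.

For $r=0$ we have $k\le1$, and there is nothing to prove. For $r\ge1$, choose a neighbor $L\supset I$ of $L_s$. Applying (4.4) to $W(I)$ gives $\mathfrak g(I)=\bigoplus_{x\in L/I}\mathfrak{so}(R_x)$.

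Let $g_s$ be the character of $L$ with kernel $L\cap L_s$. The two so(16)'s fixed by $g_s$ rotate its two eigenspaces in $\mathbb R^{32}$. By (3.4) they lie in different $\mathfrak e_8$'s. Therefore

$$Z_s=\pm g_s(x)\quad\text{on }\mathfrak{so}(R_x) \tag{5.2}$$

with a sign independent of $x$. So $Z_s$ preserves $\mathfrak g(I)$, is traceless on it, and has ideals as its eigenspaces.

For $s\ne s'$, (d) says that $L_s,L_{s'},L_{s+s'}$ share a subspace $J\supset I$ of dimension D−2. Take a B Lagrangian $L\supset J$. It is a neighbor of all three, and meets them in the three distinct hyperplanes of $L$ that contain $J$. Hence $g_{s+s'}=g_sg_{s'}$, and (5.2) gives

$$Z_sZ_{s'}=Z_{s'}Z_s=\pm Z_{s+s'} \tag{5.3}$$

A basis of $\Sigma$ thus gives $k$ commuting involutions, all of whose nontrivial products are traceless. Their $2^k$ joint eigenspaces are ideals of equal dimension, one for each fixed plane. By (2.5), $\mathfrak g(I)$ is either abelian or a sum of isomorphic simple algebras, so these ideals are isomorphic. This completes (III).

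The resulting algebras agree with the known twisted sectors (compare [6]):

| $r$ | $k$ | $\mathfrak g(I)$ | on each plane | theory |
|---|---|---|---|---|
| 0 | 1 | $\mathfrak e_8^2$ | $\mathfrak e_8$ | Hořava-Witten |
| 1 | 1 | so(16)² | so(16) | O8 |
| 2 | 2 | so(8)⁴ | so(8) | O7 |
| 3 | 3 | so(4)⁸ | so(4) | O6 |
| 3 | 4 | su(2)¹⁶ | su(2) | M-theory on T⁴/Z₂ |
| 4 | 4 | u(1)¹⁶ | u(1) | O5 |
| 5 | 5 | 0 | 0 | O4 with a half D4-brane |

# 6 Conclusions

A constant massless spectrum on the heterotic section fixes the Yang-Mills sector of Type I F-theory up to its mirror, and gauge fields on both M′ walls select one of the two. Both heterotic strings, and only the SO(32) Type I string, then follow by sectioning.

These results have limits, which suggest further problems:

1. We quantized only on the heterotic section, taking $c=16$ and the form (2.2) as input. The Type I gauge algebra was read from the massless fields that the two sections share. A quantization of the unsectioned brane should derive these inputs.
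2. We have not constructed $W^A$ from degrees of freedom on the unsectioned worldvolume. Section 5.1 shows that independent gauge currents on the two boundaries cannot do it.
3. For D ≥ 6, a covariant Type I F-theory must depart from (2.2) at level 2. This is also where the parity-even subgroup of G first exceeds GL(1)×Spin(D,D), so nonperturbative heterotic states may be needed.

# A Deep holes

We show that a point $x$ at squared distance at least 2 from $\Lambda=E_8\oplus E_8$ or $D_{16}^+$ satisfies $2x\in\Lambda$.

The E₈ lattice has covering radius 1, attained only at halves of lattice vectors [17, Ch. 4]. This settles the first case.

For $D_{16}^+$, translate $x$ so that 0 is a nearest lattice point. Then $x\cdot\alpha\le\alpha^2/2$ for all $\alpha\in\Lambda$. Let $y_1\ge\dots\ge y_{16}$ be the absolute values of the coordinates of $x$, and put $b=y_2$ and $\mu=y_{16}$.

Take for $\alpha$ first a root, and then a vector $(\pm\frac12,\dots,\pm\frac12)$ whose signs match those of $x$ except possibly at the smallest entry. This gives

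$$y_1\le1-b,\qquad\sum_i y_i\le4+2\mu \tag{A.1}$$

In particular $b\le\frac12$. For $i\ge2$ we have $(y_i-\mu)(b-y_i)\ge0$, that is, $y_i^2\le(b+\mu)y_i-b\mu$. Summing, and using $\mu\le b\le y_1\le1-b$,

$$x^2\le y_1(y_1-b)+4b+\mu(4+2\mu-y_1-13b)\le1+b+2b^2+\mu(4-12b) \tag{A.2}$$

If $b\le\frac13$, this is at most $1+5b-10b^2\le\frac{13}8$. If $b>\frac13$, it is at most 2. Equality $x^2=2$ requires $b=\frac12$, $\mu=0$, and every $y_i\in\{0,\frac12\}$. Then $x$ has eight entries $\pm\frac12$ and eight zeros, so $2x\in D_{16}$.

# References

[1] M. Hatsuda and W. Siegel, *Open F-branes*, arXiv:2110.13010.

[2] C. D. A. Blair, E. Malek, and D. C. Thompson, *O-folds: Orientifolds and orbifolds in exceptional field theory*, arXiv:1805.04524.

[3] P. Hořava and E. Witten, *Heterotic and Type I string dynamics from eleven dimensions*, hep-th/9510209.

[4] P. Ginsparg, *On toroidal compactification of heterotic superstrings*, Phys. Rev. D 35 (1987) 648.

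[5] B. Fraiman, M. Graña, and C. Núñez, *A new twist on heterotic string compactifications*, arXiv:1805.11128.

[6] E. Kiritsis, N. Obers, and B. Pioline, *Heterotic/Type II triality and instantons on K3*, hep-th/0001083.

[7] H. Shimakura, *The automorphism group of the vertex operator algebra $V_L^+$ for an even lattice L without roots*, math/0311141.

[8] H. Shimakura, *The automorphism group of the Z₂-orbifold of the Barnes-Wall lattice vertex operator algebra of central charge 32*, arXiv:1310.6832.

[9] M. Hatsuda, O. Hulík, W. D. Linch, D. Wang, and Y.-P. Wang, *Gauss law constraint in A-theory branes*, arXiv:2603.19878.

[10] J. van Ekeren, S. Möller, and N. Scheithauer, *Construction and classification of holomorphic vertex operator algebras*, arXiv:1507.08142; S. Möller, *A cyclic orbifold theory for holomorphic vertex operator algebras and applications*, arXiv:1611.09843.

[11] H. Yamauchi, *Module categories of simple current extensions of vertex operator algebras*, J. Pure Appl. Algebra 189 (2004) 315.

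[12] C. Dong and G. Mason, *Holomorphic vertex operator algebras of small central charge*, Pacific J. Math. 213 (2004) 253.

[13] C. Dong and K. Nagatomo, *Automorphism groups and twisted modules for lattice vertex operator algebras*, Contemp. Math. 248 (1999) 117.

[14] C. Chevalley, *The Algebraic Theory of Spinors*, Columbia University Press (1954); D. E. Taylor, *The Geometry of the Classical Groups*, Heldermann (1992).

[15] K. Barron, C. Dong, and G. Mason, *Twisted sectors for tensor product vertex operator algebras associated to permutation groups*, Commun. Math. Phys. 227 (2002) 349.

[16] P. Boyle Smith, Y.-H. Lin, Y. Tachikawa, and Y. Zheng, *Classification of chiral fermionic CFTs of central charge ≤ 16*, arXiv:2303.16917.

[17] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer (1999).
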